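\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fin}{\ \rule{2mm}{2mm}}

\begin{document}
\title{Maximal Hardy spaces of divergence operators on arbitrary open sets of $\RR^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be an elliptic divergence operator with complex coefficients on an open set $\Omega\subset\RR^n$. For $\frac n{n+1}<p\le1$, the non-tangential maximal function of its Poisson semigroup defines a Hardy space. Under the Dirichlet condition, with no hypothesis on $\Omega$, we show that this space embeds into Miyachi's atomic space. The two coincide if and only if the heat kernel is Gaussian and H\"older continuous up to the boundary with an exponent larger than $n/p-n$. There is a counterpart for the Neumann condition. For real coefficients and $p$ close to $1$, we identify the Dirichlet space on every open set: it is given by the classical grand maximal function, with the weight $(1+t^2L^*)^{-1}1$ inserted at scale $t$. We deduce necessary and sufficient geometric conditions in a theorem of Auscher and Russ, and settle the case of exterior domains.

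\medskip
MSC 2020 Classification numbers: 42B30, 42B25, 35J25, 35K08
\end{abstract}

\tableofcontents

\section{Introduction}

By a theorem of Fefferman and Stein \cite{FS}, the norm of $H^p(\RR^n)$ can be read off the non-tangential maximal function of the harmonic extension. On an open set $\Omega$, both sides of this statement have several versions. There are geometric Hardy spaces \cite{Mi,CKS}: the space $H^p_r(\Omega)$ of restrictions, the space $H^p_z(\Omega)$ of functions whose zero extension is in $H^p(\RR^n)$, and Miyachi's atomic space $H^p_{r,a}(\Omega)$. There is also a maximal space $H^p_{max,L}(\Omega)$ for each operator $L=-\mathrm{div}\,A\nabla$ with a boundary condition.

Auscher and Russ \cite{AR} compared these spaces for $p=1$, when $\Omega$ is $\RR^n$ or a strongly Lipschitz domain and the heat kernel satisfies a Gaussian and H\"older condition called $(G_\infty)$. They obtained $H^1_{r,a}=H^1_{max,L}=H^1_r$ under the Dirichlet condition if ${}^c\Omega$ is unbounded, and $H^1_{max,L}=H^1_z$ under the Neumann condition if $\Omega$ is unbounded. They left open the inclusion $H^1_{max,L}\subset H^1_{r,a}$ on exterior domains.

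The sufficient conditions have since been weakened. Bui, Duong and Ly \cite{BDL} treat self-adjoint operators on doubling domains, and Yang and Yang \cite{YY} real operators on bounded NTA domains, both for a range of $p\le1$. Bechtel and B\"ohnlein \cite{BB} allow complex coefficients and mixed boundary conditions for the square function version of $H^1$. They assume interior thickness, porosity and fatness conditions, together with the kernel bounds studied in \cite{BCE}. On $\RR^n$, Auscher and Egert \cite{AE} determine the interval of $p$ where the adapted and classical spaces agree, and relate it to kernel bounds.

On domains, {\it which of these hypotheses are really needed?} Under the Dirichlet condition we give a complete answer. One inclusion needs no hypothesis at all. The other is equivalent to the kernel estimates, and this determines the exact range of $p$. The Neumann case is similar. For real coefficients, the Dirichlet criterion becomes the capacity density condition on ${}^c\Omega$. In view of \cite{AE}, the novelty here lies in the case $\Omega\neq\RR^n$.

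A second question follows: {\it what is the maximal space when the kernel estimates fail?} In some situations it is known to be governed by a positive harmonic function. Dziuba\'nski and Zienkiewicz \cite{DZ} proved this for certain Schr\"odinger operators. Preisner, Sikora and Yan \cite{PSY} did so for self-adjoint operators whose Doob transform has two-sided Gaussian bounds, such as the Laplacian outside a convex $C^{1,1}$ body. On a general open set, no such function need exist. We use instead a weight which depends on the scale, and obtain a description valid for every real operator with the Dirichlet condition on every open set. The key is a H\"older estimate for a $2\times2$ determinant of solutions, which survives when the solutions themselves are discontinuous at the boundary.

We have not determined the best range of $p$ in this second result. We do not treat mixed boundary conditions, square functions or local Hardy spaces.

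Section 2 contains the definitions, the statements, and the proof of the criterion for complex operators. Section 3 deals with real operators on general open sets, and Section 4 with the geometric consequences. The kernel estimates used along the way are collected in an appendix.

\section{Hardy spaces on open sets}

Throughout, $\Omega$ is any non-empty open subset of $\RR^n$, and functions on $\Omega$ are extended by zero. The Hardy--Littlewood maximal operator is denoted by $M$. We fix
\[
\frac n{n+1}<p\le1,\qquad \alpha=\frac np-n,\qquad \gamma=\frac np-\frac n2 .
\]
We set $D={}^c\Omega$ under the Dirichlet boundary condition (DBC) and $D=\emptyset$ under the Neumann boundary condition (NBC). Let $\delta(x)=\mathrm{dist}(x,D)\in[0,\infty]$.

\subsection{Hardy spaces: definitions}

Let $\cL(x,r)$ be the set of Lipschitz functions $\varphi$ on $\RR^n$ which vanish outside $B(x,r)$ and satisfy $\|\nabla\varphi\|_\infty\le r^{-n-1}$.

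\paragraph{Definition of $H^p_{r,a}(\Omega)$ and $H^p_z(\Omega)$:} Set $\cM f=0$ on $D$ and
\[
\cM f(x)=\sup\Big\{\Big|\int f\varphi\Big|\,;\ \varphi\in\cL(x,r),\ 0<2r\le\delta(x)\Big\},\qquad x\notin D.
\]
The quasi-norm $\|\cM f\|_{L^p(\RR^n)}$ defines $H^p_{r,a}(\Omega)$ under DBC and $H^p_z(\Omega)$ under NBC. Both are $H^p(\RR^n)$ when $\Omega=\RR^n$.

\paragraph{Definition of $H^p_r(\Omega)$:} This is the space of restrictions to $\Omega$ of elements of $H^p(\RR^n)$, with the quotient quasi-norm. It is contained in $H^p_{r,a}(\Omega)$.

\paragraph{Definition of atoms:} An atom on $B(x_0,r)$ is a function $a$ vanishing outside this ball, with $\|a\|_2\le r^{-\gamma}$, and with $\int a=0$ unless $\delta(x_0)\le4r$. It is an {\it atom of $\Omega$} if, moreover, $x_0\in\Omega$ and $a=0$ outside $\Omega$.

\medskip
We use the atomic decomposition in the following form. If $\cM f\in L^p$, then $f=\sum\lambda_ja_j$ as distributions on $\RR^n\setminus D$, where the $a_j$ are atoms (vanishing on $D$) and $\sum|\lambda_j|^p\le C\|\cM f\|_p^p$. See \cite[Chapter III]{St} when $D=\emptyset$, and \cite[Theorem 1]{Mi} otherwise. In particular $H^1_{r,a}(\Omega)$ is the space so named in \cite{AR}.

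It is convenient to allow more test functions. For $\alpha<\nu\le1$, let $\cM_\nu f(x)$ be the supremum of $|\int f\varphi|$ over all $t>0$ and all $\varphi$ vanishing on $D$ such that
\begin{equation}\label{test}
|\varphi(z)|\le\frac t{(t+|x-z|)^{n+1}},\qquad |\varphi(z)-\varphi(z')|\le\frac{|z-z'|^\nu}{(t+|x-z|)^{n+\nu}}
\end{equation}
whenever $2|z-z'|\le t+|x-z|$.

\begin{lemma}\label{grand}
One has $\|\cM_\nu a\|_p\le C$ for every atom $a$, and $\|\cM_\nu f\|_p\sim\|\cM f\|_p$ for $f\in L^2(\Omega)$.
\end{lemma}

Clearly $\cM f\le C\cM_\nu f$ and $\cM_\nu a\le CMa$. If $|x-x_0|\ge8r$, we may subtract from $\varphi$ its value at $x_0$, or at a point of $D$ within distance $4r$ of $x_0$. This gives $\cM_\nu a(x)\le Cr^{\nu-\alpha}|x-x_0|^{-n-\nu}$, and the first claim follows.

For the second, it suffices to justify $\int f\varphi=\sum\lambda_j\int a_j\varphi$. Mollifying $(|\varphi|-1/k)_+\,\mathrm{sgn}\,\varphi$ produces $\varphi_k\in C_0^\infty(\RR^n\setminus D)$ which tend to $\varphi$ in $L^2$ and in $L^\infty$, and have bounded $\nu$-H\"older norms. Then $|\int a_j\varphi_k|\le C_\varphi r_j^{-\alpha}\min(1,r_j^\nu)\le C_\varphi$. Since $\sum|\lambda_j|<\infty$, dominated convergence applies.\fin

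\medskip
When $p<1$, one has $H^p_r(\Omega)=H^p_{r,a}(\Omega)$ for every $\Omega$. Indeed, an atom without cancellation is corrected in $H^p(\RR^n)$ by a Dirac mass at a nearby point of $D$.

\subsection{Maximal Hardy spaces and statement of the main results}

Let $A:\RR^n\to M_n(\CC)$ be bounded and measurable, with $\mathrm{Re}\,A\xi\cdot\bar\xi\ge c|\xi|^2$ for $\xi\in\CC^n$. Let $V=W^{1,2}_0(\Omega)$ under DBC and $V=W^{1,2}(\Omega)$ under NBC. Let $L$ be the operator on $L^2(\Omega)$ associated with the form $\int_\Omega A\nabla f\cdot\overline{\nabla g}$ on $V$, and let $P_t=e^{-tL^{1/2}}$.

\paragraph{Definition of $H^p_{max,L}(\Omega)$:} For $f\in L^2(\Omega)$ and $x\in\Omega$, set
\[
f^*(x)=\sup_{t>0}\|P_tf\|_{L^\infty(\Omega\cap B(x,t))}.
\]
The quasi-norm of $H^p_{max,L}(\Omega)$ is $\|f^*\|_p=\|f^*\|_{L^p(\Omega)}$. Note that $|P_tf|\le f^*$ almost everywhere.

In general $P_t$ is only defined on $L^2(\Omega)$. Inclusions and equalities between Hardy spaces therefore mean the corresponding inequalities between quasi-norms, for all $f\in L^2(\Omega)$. See Remark \ref{L1} for $f\in L^1(\Omega)$.

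\begin{definition}
Let $0<\mu\le1$. We say that $L$ satisfies $(G^\mu)$ if, for all $t>0$, $e^{-tL}$ has a kernel $K_t(x,y)$ which, extended by zero to $y\in D$, satisfies
\begin{align}
|K_t(x,y)|&\le Ct^{-n/2}e^{-c|x-y|^2/t},\label{Gauss}\\
|K_t(x,y)-K_t(x,y')|&\le Ct^{-n/2}\big(|y-y'|/\sqrt t\big)^\mu\label{Holder}
\end{align}
for almost all $x\in\Omega$ and all $y,y'\in\Omega\cup D$.
\end{definition}

On a Lipschitz domain, a H\"older continuous element of $W^{1,2}_0(\Omega)$ vanishes on the boundary. There, $(G_\infty)$ of \cite{AR} means exactly that $(G^\mu)$ holds for some $\mu$.

Call $\Omega$ {\it thick} if $|\Omega\cap B(x,r)|\ge cr^n$ for all $x\in\Omega$ and $r>0$. Unbounded strongly Lipschitz domains are thick.

\begin{theorem}\label{main}
Let $\Omega$ be any open set, $A$ be complex, and $\frac n{n+1}<p\le1$.
\begin{itemize}
\item[$(a)$] Under DBC, $H^p_{max,L}(\Omega)\subset H^p_{r,a}(\Omega)$. Equality holds if and only if $L$ satisfies $(G^\mu)$ for some $\mu>n/p-n$.
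\item[$(b)$] Under NBC, $H^p_{max,L}(\Omega)\subset H^p_z(\Omega)$ if $\Omega$ is thick. Moreover, $L$ satisfies $(G^\mu)$ for some $\mu>n/p-n$ if and only if $\Omega$ is thick and $H^p_{max,L}(\Omega)=H^p_z(\Omega)$.
\end{itemize}
\end{theorem}

Thus $(G_\infty)$ is necessary in each of the three cases of the theorem of Auscher and Russ. Let $\mu_L$ be the supremum of the exponents for which $(G^\mu)$ holds, with $\mu_L=0$ if there is none. Under DBC, or under NBC on a thick set, equality holds exactly for $\frac n{n+\mu_L}<p\le1$.

We turn to the case where $(G^\mu)$ may fail. For real $A$, under DBC, let
\[
h_t=(1+t^2L^*)^{-1}1 .
\]
This is the increasing limit of $(1+t^2L^*)^{-1}{\bf 1}_{\Omega\cap B(0,R)}$ as $R\to\infty$, and $0\le h_t\le1$. For $x\in\RR^n$, set
\[
\cM_hf(x)=\sup\Big\{\Big|\int_\Omega f\,\varphi\,h_r\Big|\,;\ \varphi\in\cL(x,r),\ r>0\Big\}.
\]

\begin{theorem}\label{weight}
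There is $p_0<1$, depending only on $n$ and ellipticity, with the following property. For every open set $\Omega$, every real $A$ and $p_0<p\le1$, one has under DBC
\[
\|f^*\|_{L^p(\Omega)}\sim\|\cM_hf\|_{L^p(\RR^n)},\qquad f\in L^2(\Omega).
\]
The constants depend only on $n$, $p$ and ellipticity.
\end{theorem}

For the last statement, let $\mathrm{cap}(x,r)$ be the infimum of $\|\nabla\psi\|_2^2$ over the $\psi\in C_0^\infty(B(x,2r))$ with $0\le\psi\le1$ and $\psi=1$ near $D\cap\overline{B(x,r)}$. The {\it capacity density condition} (CDC) is that $\mathrm{cap}(x,r)\ge cr^{n-2}$ for all $x\in D$ and $r>0$.

\begin{theorem}\label{geom}
Assume DBC and $n\ge2$.
\begin{itemize}
\item[$(a)$] If $H^p_{max,L}(\Omega)=H^p_{r,a}(\Omega)$ for some complex $A$ and some $p$, then CDC holds. Conversely, under CDC this equality holds for every real $A$ and all $p\le1$ close enough to $1$.
\item[$(b)$] Let $A$ be real. Then $H^1_{r,a}(\Omega)=H^1_{max,L}(\Omega)=H^1_r(\Omega)$ if and only if $|D\cap B(x,r)|\ge cr^n$ for all $x\in D$ and $r>0$.
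\item[$(c)$] Let $A$ be real, $n\ge3$, and $\Omega$ be an exterior Lipschitz domain. Then $h=\lim_{t\to\infty}h_t$ exists, is not zero, and
\[
H^1_{max,L}(\Omega)=\Big\{f\in H^1_r(\Omega)\,;\ \int_\Omega fh=0\Big\}.
\]
\end{itemize}
\end{theorem}

A non-empty compact set never satisfies CDC when $n\ge2$. So on exterior domains, the inclusion left open in \cite{AR} is true and the opposite one is false. In particular $(G_\infty)$ fails there under DBC, even for the Laplacian.

\begin{remark}\label{L1}
Suppose $p=1$ and (\ref{Gauss}) holds, as it does for real $A$ under DBC. Then $P_t$ acts on $L^1(\Omega)$, and the estimates of Theorems \ref{main} and \ref{weight} extend to $f\in L^1(\Omega)$, which is the setting of \cite{AR}. The upper bounds for $f^*$ are proved below in a way that applies unchanged. For the lower bounds, use Fatou's lemma and the facts that $P_\ep f\in L^2$, $(P_\ep f)^*\le f^*$ and $P_\ep f\to f$ in $L^1$. We read Theorem \ref{geom}, $(c)$, in this sense.
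\end{remark}

\subsection{Green's formula and maximal functions}

The next result replaces the area integrals and tent spaces of \cite{AR}. Estimating the grand maximal function of a trace through the equation is a known device in the half-space; see for instance \cite{AM}.

\begin{proposition}\label{Green}
Let $\frac n{n+1}<q<1$, $f\in L^2(\Omega)$ and $\varphi\in\cL(x,r)$. Assume one of the following:
\begin{itemize}
\item[$(i)$] $w=1$, $2r\le\delta(x)$, and either DBC holds or $\Omega$ is thick;
\item[$(ii)$] $w=h_r$, $A$ is real, and DBC holds.
\end{itemize}
Then
\[
\Big|\int_\Omega f\varphi w\Big|^q\le Cr^{-n}\int_{\Omega\cap B(x,2r)}(f^*)^q .
\]
\end{proposition}

In case $(ii)$, by monotone approximation, we may replace $h_r$ by a real $w\in\mathcal D(L^*)$ with $|w|\le1$ and $|L^*w|\le r^{-2}$. Let $u(y,t)=P_tf(y)$ and $g(t)=\int u\varphi w\,dy$. Since $\partial_t^2u=Lu$ and $\varphi w\in V$,
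\[
g''(t)=\int wA\nabla u\cdot\nabla\varphi-\int uA\nabla\varphi\cdot\nabla w+\int u\varphi\,L^*w,
\]
where the last two terms are absent in case $(i)$. Choose a smooth $\theta$ with $\theta(t)=t$ near $0$, $\theta(t)=0$ for $t\ge r$, $|\theta(t)|\le t$ and $|\theta''|\le C/r$. As $tg'(t)\to0$ at $0$, we have $g(0)=\int_0^\infty(\theta g''-\theta''g)\,dt$. Hence
\begin{equation}\label{box}
|g(0)|\le Cr^{-n-1}\int_0^r\!\!\int_{\Omega\cap B(x,r)}\big(|u|+t|\nabla u|+t|u||\nabla w|\big)\,dydt .
\end{equation}

For $\tau=2^{-k}r$, $k\ge0$, take a maximal $\tau/16$-separated family $(z_i)$ in $\Omega\cap B(x,r)$. Let
\[
W_i=(\Omega\cap B(z_i,\tfrac\tau{16}))\times(\tfrac\tau2,\tau),\qquad \widetilde W_i=(\Omega\cap B(z_i,\tfrac\tau8))\times(\tfrac\tau4,2\tau).
\]
Caccioppoli's inequality holds up to the boundary for $u$, and for $w$ in case $(ii)$, because $V$ is stable under multiplication by Lipschitz cut-offs. So the integral over $W_i$ in (\ref{box}) is at most $C\tau^{n+1}\sup_{\widetilde W_i}|u|$. We claim that
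\[
\sup_{\widetilde W_i}|u|^q\le C\tau^{-n}\int_{\Omega\cap B(z_i,\tau/4)}(f^*)^q .
\]
In case $(i)$, the supremum of $|u|$ is bounded by $f^*$ at each point of $\Omega\cap B(z_i,\tau/8)$, a set of measure at least $c\tau^n$. In case $(ii)$, $|\mathrm{Re}\,u|$ and $|\mathrm{Im}\,u|$, extended by zero, are subsolutions in $\RR^{n+1}_+$. The claim then follows from $|u|\le f^*$ and Moser's local $L^q$--$L^\infty$ bound \cite[Theorem 4.1]{HL}.

Since $q<1$ and the balls have bounded overlap, the integral in (\ref{box}) is at most
\[
C\sum_\tau\tau^{n+1-n/q}\Big(\int_{\Omega\cap B(x,2r)}(f^*)^q\Big)^{1/q}.
\]
The sum is $Cr^{n+1-n/q}$ because $q>\frac n{n+1}$.\fin

\subsection{From atoms to kernel estimates}

\begin{proposition}\label{necessary}
Assume that DBC holds or that $\Omega$ is thick. If $\|a^*\|_p\le C$ for all atoms $a$ of $\Omega$, then $L$ satisfies $(G^\mu)$ for some $\mu>\alpha$.
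\end{proposition}

For $w\in L^2(\Omega)$ and $x\in\Omega$, let $c(x,r)$ be the mean of $w$ over $\Omega\cap B(x,r)$ if $\delta(x)>4r$, and $0$ otherwise. Set
\[
E(x,r)=r^{-\gamma}\|w-c(x,r)\|_{L^2(\Omega\cap B(x,r))}=\sup_a|\langle a,w\rangle|,
\]
where the supremum runs over the atoms of $\Omega$ on $B(x,r)$. If $\delta(x)>4r$, then $|\Omega\cap B(x,r)|\ge cr^n$. It follows that
\begin{equation}\label{means}
|c(x,r)|\le Cr^{-n/2}\|w\|_2,\quad |c(x',r')-c(x,r)|\le Cr^\alpha\big(E(x',r')+E(x,r)\big)
\end{equation}
whenever $B(x',r')\subset B(x,r)$ and $r\le2r'$. (If $\delta(x')\le4r'$, both constants are zero.)

\paragraph{Step 1: $\|P_t\|_{2\to\infty}\le Ct^{-n/2}$.}
Let $B(y,\rho)\subset\Omega$, $g=|B(y,\rho)|^{-1}{\bf 1}_{B(y,\rho)}$ and $w_t=P_t^*g$. Fix $T>0$ and let
\[
S=\sup_{0<t\le T}t^{n/2}\|w_t\|_2<\infty .
\]
It suffices to bound $S$ independently of $y,\rho,T$, and then to let $\rho\to0$.

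By (\ref{heatpoisson}) in the Appendix, $\|e^{-s^2L^*}g\|_2\le CS\min(s,T)^{-n/2}$. Let $R\ge2\rho$ and $R'=\min(R,T)$. The $L^2$ norm of $e^{-s^2L^*}g$ outside $B(y,R)$ is at most $CSR'^{-n/2}e^{-cR^2/s^2}$. This follows from Lemma \ref{tails} if $s\le R$, and is immediate if $s>R$. The subordination formula (\ref{subor}) gives, for all $t>0$,
\begin{equation}\label{Ptail}
\|w_t\|_{L^2(\Omega\setminus B(y,R))}\le CS\,\frac tR\,R'^{-n/2}.
\end{equation}

If $t\le8\rho$, then $t^{n/2}\|w_t\|_2\le C$. Let now $8\rho<t\le T$, and let $\eta>0$ be small.

Suppose first that $|\Omega\cap B(y,t/2)|<\eta t^n$. For small $\eta$ this only occurs under DBC. Let $s=t/K$ with $K\ge1$. The zero extension of $w_s$ is in $W^{1,2}(\RR^n)$ and vanishes on most of $B(y,t/2)$. The Sobolev--Poincar\'e inequality yields, for some $\sigma=\sigma(n)>0$,
\[
\|w_s\|_{L^2(B(y,t/2))}\le C\eta^\sigma t\|\nabla w_s\|_2\le C\eta^\sigma K\|w_{s/2}\|_2 .
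\]
Together with (\ref{Ptail}) and $\|w_t\|_2\le\|w_s\|_2$, this gives
\[
t^{n/2}\|w_t\|_2\le CS\big(\eta^\sigma K^{1+n/2}+K^{-1}\big)\le S/2,
\]
once we fix $K$ large and then $\eta$ small.

Suppose next that $|\Omega\cap B(y,t/2)|\ge\eta t^n$. For each atom $a$ of $\Omega$, $|\langle a,w_t\rangle|=|\langle P_ta,g\rangle|$ is bounded by $a^*$ at every point of $\Omega\cap B(y,t/2)$. Therefore $w=w_t$ satisfies $E(y,r)\le Ct^{-n/p}$ for all $r$. Let $0\le j<J$. Telescoping the constants $c(y,2^it)$, $j\le i\le J$, by (\ref{means}), we get
\[
\|w_t\|_{L^2(B(y,2^jt))}\le C_Jt^{-n/2}+C2^{(j-J)n/2}\|w_t\|_2 .
\]
Add (\ref{Ptail}) with $R=2^jt$, and choose $j$ and then $J$ large. We obtain $t^{n/2}\|w_t\|_2\le C+S/2$.

In all cases $S\le C+S/2$, which ends this step.

\paragraph{Step 2: a Dini condition.}
Let $a$ be an atom of $\Omega$. By Step 1, $m_T=\sup_{t\le T}t^{n/p}\|P_ta\|_\infty$ is finite, and
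\[
\|P_ta\|_\infty\le Ct^{-n/2}\|P_{t/2}a\|_2\le Ct^{-n/2}\|P_{t/2}a\|_\infty^{1-p/2}\|a^*\|_p^{p/2}.
\]
Thus $m_T\le Cm_T^{1-p/2}$, so that $|P_ta|\le\min(a^*,Ct^{-n/p})$. For $b\ge0$ one has $\int_0^\infty t^{2\gamma}\min(b,t^{-n/p})^2\frac{dt}t=Cb^p$. Using (\ref{heatpoisson}), we deduce
\begin{equation}\label{Dini}
\sup_{t>0}t^\gamma\|e^{-t^2L}a\|_2\le C,\qquad \int_0^\infty\big(t^\gamma\|e^{-t^2L}a\|_2\big)^2\,\frac{dt}t\le C .
\end{equation}

\paragraph{Step 3: self-improvement.}
We upgrade (\ref{Dini}) to a power decay, in the spirit of Datko's theorem \cite{Da}. For $\xi>0$, let $\Phi(\xi)$ be the supremum of $T^\gamma\|e^{-T^2L}a\|_2$ over the atoms $a$ of $\Omega$, on balls of radius $r$, and over $T\ge\xi r$. By (\ref{Dini}), $\Phi$ is bounded.

Let $N\ge1$ and let $a$ be an atom of $\Omega$ on $B(x_0,r)$. By (\ref{Dini}) there is $t\in[r,2^Nr]$ such that $m=e^{-t^2L}a$ satisfies
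\begin{equation}\label{small}
\|m\|_2\le CN^{-1/2}t^{-\gamma}.
\end{equation}
Put $r_j=2^jt$ and $B_j=B(x_0,r_j)$. We claim that, for all $w\in L^2(\Omega)$,
\begin{equation}\label{molecule}
|\langle m,w\rangle|\le\sum_{j\ge0}\theta_jE(x_0,r_j),\qquad \theta_j=C\min\big(N^{-1/2}2^{j\gamma},e^{-c4^j}\big).
\end{equation}

For $j\ge0$, let $\chi_j$ be a cut-off equal to $1$ on $B_{j-1}$ and to $0$ outside $B_j$, with $|\nabla\chi_j|\le C/r_j$. Set $\chi_{-1}=0$ and $c_j=c(x_0,r_j)$. Then
\[
\chi_Jw=\sum_{j\le J}(\chi_j-\chi_{j-1})(w-c_j)+\sum_{j<J}(c_j-c_{j+1})\chi_j+c_J\chi_J .
\]
By (\ref{small}) and Lemma \ref{tails} with $\beta=\gamma$, we have $\|(\chi_j-\chi_{j-1})m\|_2\le\theta_jr_j^{-\gamma}$. This handles the first sum. It also shows that $m\in L^1$, so that the last term contributes nothing as $J\to\infty$, since $c_J\to0$.

In the second sum, only the indices with $\delta(x_0)>4r_j$ occur. For these, $\int a=0$ and $\chi_j\in V$. By (\ref{small}), $|\int m\chi_j|\le CN^{-1/2}2^{j\gamma}r_j^{-\alpha}$. If $j\ge3$, then $\int a\chi_j=0$, and (\ref{flux}) and Lemma \ref{tails} with $R=r_{j-2}$ give $|\int m\chi_j|\le Ce^{-c4^j}r_j^{-\alpha}$. Now (\ref{molecule}) follows from (\ref{means}).

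Let $\xi\ge2^{N+1}$ and $T\ge\xi r$, so that $T'=(T^2-t^2)^{1/2}\ge T/2$. Apply (\ref{molecule}) to $w=e^{-T'^2L^*}g$ with $\|g\|_2\le1$. Since $E(x_0,r_j)\le T'^{-\gamma}\Phi(2^{-N-j-1}\xi)$, we find
\[
\Phi(\xi)\le2^\gamma\sum_{j\ge0}\theta_j\,\Phi(2^{-N-j-1}\xi),\qquad \xi\ge2^{N+1}.
\]
Fix $N$ so large that $2^\gamma\sum\theta_j2^{j+1}\le1/4$. Then fix $0<\ep\le1/N$ with $\mu=\alpha+\ep<1$. For each $\Lambda$, the finite number $Z=\sup_\xi\min(\xi,\Lambda)^\ep\Phi(\xi)$ satisfies $Z\le\max(C_N,Z/2)$. Letting $\Lambda\to\infty$, we conclude that $\Phi(\xi)\le C\xi^{-\ep}$.

\paragraph{Step 4: the kernel.}
Let $w=e^{-t^2L^*}g$ with $\|g\|_2\le1$. By Step 3, $E(x,r)\le Cr^\ep t^{-\gamma-\ep}$. Telescoping with (\ref{means}) gives, at each Lebesgue point $x\in\Omega$ and for all $r>0$,
\[
|w(x)-c(x,r)|\le Cr^\mu t^{-n/2-\mu}.
\]
Take successively $r=t$, $r=\delta(x)$ (if finite), and $r\sim|x-x'|$, and use (\ref{means}) again. We see that $|w|\le Ct^{-n/2}$, and that $w$, extended by zero, is $\mu$-H\"older continuous on $\Omega\cup D$ with constant $Ct^{-n/2-\mu}$.

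By Step 1 and (\ref{heatpoisson}), $e^{-t^2L}f(x)=\langle f,k_x\rangle$ with $\|k_x\|_2\le Ct^{-n/2}$. So $K_{2t^2}(x,\cdot)$ is the conjugate of $e^{-t^2L^*}k_x$. This proves (\ref{Holder}), and (\ref{Gauss}) for $|x-y|\le2t$.

Finally, let $d=|x-y|>2t$, and let $g,g'\in L^2(\Omega)$ vanish outside $B(x,d/4)$ and $B(y,d/4)$ respectively. By duality, $e^{-s^2L}$ and its adjoint map $L^1$ to $L^2$ with norm at most $Cs^{-n/2}$. Apply Lemma \ref{tails} to both, with $R=d/2$ and $\beta=n/2$. Since $B(x,d/2)$ and $B(y,d/2)$ are disjoint,
\[
|\langle e^{-t^2L}g',e^{-t^2L^*}g\rangle|\le Ct^{-n}e^{-cd^2/t^2}\|g\|_1\|g'\|_1 .
\]
This gives (\ref{Gauss}).\fin

\subsection{Proof of Theorem \ref{main}}

\paragraph{The inclusions:} Choose $\frac n{n+1}<q<p$. Proposition \ref{Green}, $(i)$, gives $(\cM f)^q\le CM({\bf 1}_\Omega(f^*)^q)$, and $M$ is bounded on $L^{p/q}$.

\paragraph{Equality implies $(G^\mu)$:} By Lemma \ref{grand}, equality implies the hypothesis of Proposition \ref{necessary}.

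\paragraph{$(G^\mu)$ implies equality:} We may assume that (\ref{Gauss}) and (\ref{Holder}) hold for all $y,y'\in\RR^n$. Under DBC this is the definition. Under NBC, extend the real and imaginary parts of $K_t(x,\cdot)$ by McShane's formula, and truncate them at the Gaussian majorant.

Let $\alpha<\nu<\mu$. Take a geometric mean of (\ref{Gauss}) and (\ref{Holder}), and insert it in (\ref{subor}). The kernel $p_t(y,z)$ of $P_t$ then vanishes for $z\in D$, is bounded by $Ct(t+|y-z|)^{-n-1}$, and satisfies
\[
|p_t(y,z)-p_t(y,z')|\le\frac{C|z-z'|^\nu}{(t+\min(|y-z|,|y-z'|))^{n+\nu}} .
\]
If $|y-x|<t$, a fixed multiple of $p_t(y,\cdot)$ therefore satisfies (\ref{test}). Hence $f^*\le C\cM_\nu f$, and Lemma \ref{grand} applies.

It remains to see that $(G^\mu)$ implies thickness under NBC. Let $g\in L^2(\Omega)$ have bounded support. Use (\ref{flux}) with cut-offs of larger and larger balls, and Lemma \ref{tails} with $\beta=0$. This gives $\int e^{-t^2L}g=\int g$, that is, $\int_\Omega K_{t^2}(x,y)\,dx=1$. By (\ref{Gauss}),
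\[
1\le Ct^{-n}|\Omega\cap B(y,\Lambda t)|+Ce^{-c\Lambda^2}.
\]
It suffices to take $\Lambda$ large.\fin

\section{Real operators on arbitrary open sets}

In this section $A$ is real, DBC holds, and no constant depends on $\Omega$. By dilation we may normalize one scale to $1$.

Let $G_s$ be the kernel of $(1+s^2L)^{-1}$, and $\widetilde G_s$ the corresponding kernel on $\RR^n$. For $g$ of polynomial growth, set
\[
R_sg(y)=\int_\Omega G_s(x,y)g(x)\,dx,\qquad y\in\Omega .
\]
This function is continuous in $\Omega$, and $h_s=R_s1$. We shall use the following facts (see the Appendix), where $\kappa>0$ and $k\geq1$:
\begin{gather}
0\le G_s\le\widetilde G_s,\quad \int\widetilde G_s(x,y)\,dx=1,\quad \int\widetilde G_s(x,y)|x-y|^kdx\le C_ks^k,\label{R1}\\
\int|\widetilde G_s(x,y)-\widetilde G_s(x,z)|\,dx\le C(|y-z|/s)^\kappa .\label{R2}
\end{gather}
We also use the resolvent identity in the form
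\begin{equation}\label{R3}
w=R_rg\quad\Longrightarrow\quad w=R_s\big(w+(s/r)^2(g-w)\big).
\end{equation}

\subsection{A determinant estimate}

\begin{lemma}\label{det}
There is $\ep\in(0,1)$ such that, if $w=R_sg$ with $|g|\le1$, then
\[
|w(y)h_s(z)-w(z)h_s(y)|\le C(|y-z|/s)^\ep,\qquad y,z\in\Omega .
\]
\end{lemma}

The argument is a variant of Doeblin's coupling. At each scale, either some mass is absorbed by the boundary, or the kernels at $y$ and $z$ overlap. The determinant contracts in both cases.

Take $s=1$ and call the determinant $W(y,z)$, so that $|W|\le2$. Fix $K\ge1$ with $CK^{-\kappa}\le1/4$, where $C$ is the constant in (\ref{R2}). Let $d=|y-z|>0$ and assume that $\sigma=Kd\le1$. By antisymmetry we may assume $h_\sigma(y)\le h_\sigma(z)$. By (\ref{R3}),
\[
|W(\cdot,z)-R_\sigma[W(\cdot,z)]|\le3\sigma^2 .
\]
If $h_\sigma(y)\le3/4$, set $k=G_\sigma(\cdot,y)$. Otherwise set $k=G_\sigma(\cdot,y)-G_\sigma(\cdot,z)$. In the latter case, comparison with $\widetilde G_\sigma$ gives
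\[
\|k\|_1\le(1-h_\sigma(y))+(1-h_\sigma(z))+\tfrac14\le\tfrac34 .
\]
Thus, in both cases, $\|k\|_1\le3/4$, and $\int|k(x)||x-z|\,dx\le Cd$ by (\ref{R1}). Since $W(z,z)=0$, we also have in both cases
\[
|W(y,z)|\le\int_\Omega|k(x)||W(x,z)|\,dx+6K^2d^2 .
\]

For $\eta>0$, let $Z=\sup_{y,z}|W(y,z)|(|y-z|+\eta)^{-\ep}$, which is finite. By H\"older's inequality, the integral above is at most
\[
Z\,(3/4)^{1-\ep}C^\ep(d+\eta)^\ep\le\tfrac45Z(d+\eta)^\ep
\]
if $\ep$ is small enough. When $Kd>1$ we simply use $|W|\le2$. It follows that $Z\le\frac45Z+6K^2$, and we let $\eta\to0$.\fin

\medskip
We deduce that, at small scales, solutions are close to multiples of the weight. Set
\[
\omega_{x,r}(z)=(1+|z-x|/r)^{n+1},\qquad \cW(x,r)=\{R_rg\,;\ |g|\le\omega_{x,r}\}.
\]
By (\ref{R1}), each $w\in\cW(x,r)$ satisfies $|w|\le C\omega_{x,r}$.

\begin{lemma}\label{rankone}
Let $0<\lambda\le1/2$, $w\in\cW(x,r)$ and $|y-x|\le2r$. There is a constant $b$ with $|b|\le C$ such that
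\[
w-b\,h_{\lambda r}\in C\lambda^{\ep/2}\,\cW(y,\lambda^2r).
\]
\end{lemma}

Take $r=1$ and write $\omega=\omega_{y,\lambda^2}$. By (\ref{R3}), $w=R_\lambda g$ with $|g|\le C\omega_{y,1}$. Split $g$ into its parts inside and outside $B(y,1)$, and accordingly $w=w_1+w_2$. The outer part of $g$ is bounded by $C|z-y|^{n+1}$, so (\ref{R1}) gives
\[
|w_2(z)|\le C(\lambda+|z-y|)^{n+1}\le C\lambda\,\omega(z).
\]
The inner part is bounded. Hence $|w_1|\le Ch_\lambda$, and Lemma \ref{det} applies to $w_1$.

Let $m=\sup_\Omega h_\lambda/\omega>0$. Pick $y^*$ with $h_\lambda(y^*)\ge m\,\omega(y^*)/2$, and let $b=w_1(y^*)/h_\lambda(y^*)$. Then $|b|\le C$ and $|w_1-bh_\lambda|\le Cm\,\omega$. On the other hand, $|z-y^*|\le\lambda^2\omega(z)\omega(y^*)$, so Lemma \ref{det} gives
\[
|w_1(z)-bh_\lambda(z)|\le\frac{C(|z-y^*|/\lambda)^\ep}{h_\lambda(y^*)}\le\frac{C\lambda^\ep\omega(z)}m .
\]
Taking the geometric mean of these two bounds, we see that $v=w-bh_\lambda$ satisfies $|v|\le C\lambda^{\ep/2}\omega$. Finally, $v=R_\lambda(g-b)=R_{\lambda^2}\big(v+\lambda^2(g-b-v)\big)$ by (\ref{R3}).\fin

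\subsection{Proof of Theorem \ref{weight}}

Set $p_0=4n/(4n+\ep)$, which exceeds $\frac n{n+1}$, and fix $p_0<q<p$.

\paragraph{$\|\cM_hf\|_p\le C\|f^*\|_p$:} Proposition \ref{Green}, $(ii)$, gives $(\cM_hf)^q\le CM({\bf 1}_\Omega(f^*)^q)$.

\paragraph{$\|f^*\|_p\le C\|\cM_hf\|_p$:} We iterate over scales, as in the classical theory of maximal functions \cite{FS,Uc}. Let
\[
N_r(x)=\sup\Big\{\Big|\int f\varphi w\Big|\,;\ \varphi\in\cL(x,r),\ w\in\cW(x,r)\Big\}\le Cr^{-n}\int_{B(x,r)}|f| .
\]
Fix such $\varphi$ and $w$, and let $\rho=\lambda^2r$ with $\lambda\le1/2$. Take a partition of unity $(\eta_i)$ with $|\nabla\eta_i|\le C/\rho$, subordinate to balls $B_i$ of radius $\rho/2$ with bounded overlap. Keep only the balls which meet $B(x,r)$; they lie in $B(x,2r)$.

Choose $z_i\in B_i$ at which $N_\rho^q$ does not exceed its mean over $B_i$. Lemma \ref{rankone} with $y=z_i$ provides constants $b_i$, and
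\[
\int f\varphi w=\sum_ib_i\int f\varphi\eta_ih_{\lambda r}+\sum_i\int f\varphi\eta_i\,(w-b_ih_{\lambda r}).
\]
For every $z\in B_i$, one has $\varphi\eta_i\in C_\lambda\cL(z,\lambda r)$. So the $i$-th term of the first sum is bounded by $C_\lambda\inf_{B_i}\cM_hf$. Also $\varphi\eta_i\in C\lambda^{2n}\cL(z_i,\rho)$, so the $i$-th term of the second sum is bounded by $C\lambda^{2n+\ep/2}N_\rho(z_i)$.

Let $I_r$ denote the operator of averaging over balls of radius $2r$. Raising to the power $q$, we get
\[
N_r^q\le C_\lambda I_r\big((\cM_hf)^q\big)+C\lambda^{(2n+\ep/2)q-2n}I_r\big(N_{\lambda^2r}^q\big).
\]
The exponent of $\lambda$ is positive because $q>p_0$. Fix $\lambda$ so that the last coefficient is at most $1/2$, and iterate. The kernel of $I_rI_{\lambda^2r}\cdots I_{\lambda^{2j}r}$ is bounded by $Cr^{-n}{\bf 1}_{B(0,4r)}$, uniformly in $j$. The remainder tends to zero, since $\int_{B(x,4r)}N_s\le C\int_{B(x,5r)}|f|$ for $s\le r$. Therefore
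\begin{equation}\label{N}
N_r(x)^q\le Cr^{-n}\int_{B(x,4r)}(\cM_hf)^q .
\end{equation}

Now let $y\in\Omega$ and $|y-x|<t$. Since $P_t=(P_t+t^2\partial_t^2P_t)(1+t^2L)^{-1}$, the Poisson kernel is
\[
p_t(y,\cdot)=R_tg,\qquad g=(1+t^2\partial_t^2)p_t(y,\cdot).
\]
Differentiating the scalar factor in (\ref{subor}) and using (\ref{Gauss}), we find $|g|\le Ct^{-n}/\omega_{y,t}$. Take a partition of unity with gradients bounded by $C/t$, subordinate to balls $B(y_i,t)$ with bounded overlap. We have $1/\omega_{y,t}\le\omega_{y_i,t}/\omega_{y,t}(y_i)$, and thus
\[
|P_tf(y)|^q\le C\sum_i\omega_{y,t}(y_i)^{-q}N_t(y_i)^q .
\]
By (\ref{N}), and since $(n+1)q>n$, this is at most $CM((\cM_hf)^q)(x)$. We conclude by the boundedness of $M$ on $L^{p/q}$.\fin

\section{Geometric consequences}

We now prove Theorem \ref{geom}. That uniform H\"older decay at the boundary characterizes CDC goes back to Ancona \cite{An}; see \cite{Ha} for a recent parabolic version. We include an argument which covers complex coefficients.

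\paragraph{Assertion $(a)$:} If equality holds, then so does $(G^\mu)$, by Theorem \ref{main}. A geometric mean of (\ref{Gauss}) and (\ref{Holder}) gives
\[
\int|K_{t^2}(z,y)|\,dz\le C(\delta(y)/t)^{\mu/2}.
\]
Let $x\in D$, let $\psi$ be admissible for $\mathrm{cap}(x,r)$, and write $\|\nabla\psi\|_2^2=\eta r^{n-2}$. Let $\chi$ be a cut-off of $B(x,r)$ equal to $1$ on $B(x,r/2)$, so that $\phi=\chi(1-\psi)\in V$. For small $\ep>0$, set $t=\ep r$, $B=B(x,\ep^2r)$ and $g=|B|^{-1}{\bf 1}_{\Omega\cap B}$. Then
\[
\int g\phi\ge1-C_\ep\eta^{1/2},\qquad \Big|\int\phi\,e^{-t^2L}g\Big|\le C\ep^{\mu/2},
\]
the first inequality because $\|\psi\|_2\le Cr\|\nabla\psi\|_2$.

The difference of these two integrals is given by (\ref{flux}), with $\nabla\phi=-\chi\nabla\psi+(1-\psi)\nabla\chi$. The first part contributes at most $Ct\|g\|_2\|\nabla\psi\|_2\le C_\ep\eta^{1/2}$. The second contributes at most $C\ep^{-n}e^{-c/\ep^2}$, by Lemma \ref{tails} with $R=r/4$ and $\beta=0$. Fixing $\ep$ small, we obtain $\eta\ge c$.

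Conversely, let $A$ be real and assume CDC. Then (\ref{Gauss}) holds, and $K_{2t^2}(x,\cdot)=e^{-t^2L^*}k$ with $k=K_{t^2}(x,\cdot)$ and $\|k\|_2\le Ct^{-n/2}$. This function is bounded by $Ct^{-n}$, and its image under $L^*$ by $Ct^{-n-2}$. Lemma \ref{Mazya} yields (\ref{Holder}), and Theorem \ref{main} applies.

\paragraph{Assertion $(b)$:} The density condition implies CDC, because $|D\cap B(x,r)|\le\|\psi\|_2^2\le Cr^2\|\nabla\psi\|_2^2$ for admissible $\psi$. It also implies $H^1_{r,a}=H^1_r$. Indeed, an atom without cancellation on $B(x_0,r)$ is corrected by a multiple of the indicator of $D\cap B(x_1,r)$, where $x_1\in D$ is closest to $x_0$.

Conversely, assume $H^1_{r,a}=H^1_r$. Let $B=B(x,r)$ with $x\in D$, let $\Lambda>1$, and let $E=D\cap B(x,\Lambda r)$. Set
\[
\phi(y)=\min\Big\{\log\Lambda,\ \log^+\frac{\Lambda r}{|y-x|},\ -\log M{\bf 1}_E(y)\Big\}.
\]
This function is bounded, non-negative, and zero almost everywhere on $D$. Its $BMO$ norm is at most $C_n$, since $\|\log Mg\|_{BMO}\le C_n$ \cite{CR}. By Lemma \ref{grand}, $|B|^{-1}{\bf 1}_{\Omega\cap B}$ has an extension with bounded norm in $H^1(\RR^n)$. By duality, the mean of $\phi$ over $B$ is bounded independently of $\Lambda$.

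If $|E|\le c_n|B|/\Lambda$, the weak type $(1,1)$ inequality shows that $\phi=\log\Lambda$ on half of $B$. This is impossible for a large fixed $\Lambda$, and the density condition follows.

\paragraph{Assertion $(c)$:} Here constants may depend on $\Omega$. By (\ref{R3}), $h_t$ decreases with $t$, and its limit satisfies $h=R_th$.

Let $v$ be the Green potential for $L^*$ on $\RR^n$ of a multiple of the indicator of a ball containing $D$, chosen so that $v\ge2$ on this ball. By Aronson's bounds, $v(y)\le C(1+|y|)^{2-n}$. The function $(1-v)_+$ is a bounded subsolution vanishing near $D$, so $(1-v)_+\le h_t$ by the maximum principle. Hence
\begin{equation}\label{h}
0\le1-h(y)\le\frac C{1+|y|},\qquad 0\le h_t-h=R_t(1-h)\le\frac Ct .
\end{equation}

Let $\widetilde\cM$ be the operator $\cM$ for $\Omega=\RR^n$. The superscripts $0$ and $\infty$ will indicate that a supremum is restricted to $r\le1$ and to $r>1$ respectively. By Lemma \ref{Mazya}, the functions $\varphi h_r$ with $r\le1$ are admissible in some $\cM_\nu$, up to a constant. Thus
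\begin{equation}\label{loc}
\|\cM_h^0f\|_1\le C\|f\|_{H^1_{r,a}} .
\end{equation}

Next, suppose that $\int fh=0$, and let $F\in L^1(\RR^n)$ be an extension of $f$ with $\int F=0$. Then $g=F(1-h)$ has mean zero, and
\[
\int f\varphi h_r-\int F\varphi=\int f\varphi\,(h_r-h)-\int g\,(\varphi-\varphi(0)).
\]
Take the supremum over $r>1$ and $\varphi\in\cL(x,r)$, and integrate in $x$. The first term on the right contributes $C\|f\|_1$, by (\ref{h}). The second contributes $C\int|g(y)|\log(2+|y|)\,dy\le C\|F\|_1$, again by (\ref{h}). Hence
\begin{equation}\label{glob}
\|\cM_h^\infty f-\widetilde\cM^\infty F\|_1\le C\|F\|_1 .
\end{equation}
If $f\in H^1_r(\Omega)$ and $\int fh=0$, then (\ref{loc}), (\ref{glob}) and Theorem \ref{weight} give $\|f^*\|_1\le C\|f\|_{H^1_r}$.

Conversely, let $f^*\in L^1$, so that $\cM_hf\in L^1$. Take $r=2|x|$ and $\varphi(y)=r^{-n}(1-|y-x|/r)_+$. Then $r^n\int f\varphi h_r\to\frac12\int fh$ as $|x|\to\infty$. Since $|x|^{-n}$ is not integrable at infinity, $\int fh=0$.

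By Theorem \ref{main}, $f$ has an atomic decomposition in $H^1_{r,a}(\Omega)$. Correct each atom without cancellation as in $(b)$, using the set $D\cap B(x_1,\min(r,1))$. For $r\le1$ the result is a bounded multiple of an atom of $H^1(\RR^n)$. For $r>1$, the atom and its correction separately have bounded $\|\widetilde\cM^0\cdot\|_1$. We obtain an extension $F$ with $\int F=0$ and $\|F\|_1+\|\widetilde\cM^0F\|_1\le C\|f^*\|_1$. By (\ref{glob}), $\|F\|_{H^1(\RR^n)}\le C\|f^*\|_1$.\fin

\section*{Appendix: Kernel estimates}
\addcontentsline{toc}{section}{Appendix: Kernel estimates}

The following facts hold on every open set, under either boundary condition, and also for $L^*$. The operator $L$ is sectorial of angle less than $\pi/2$. The semigroups $e^{-tL}$ and $P_t$ are contractive and bounded analytic on $L^2$, and ellipticity gives $\|\nabla P_t\|_{2\to2}\le C/t$. The subordination formula reads
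\begin{equation}\label{subor}
P_t=\frac1{\sqrt\pi}\int_0^\infty e^{-t^2/4s^2}\,e^{-s^2L}\,\frac{t\,ds}{s^2}.
\end{equation}
Let $\psi(z)=e^{\sqrt z-z}$. The function $\psi(z)-(1+z)^{-1}$ decays at $0$ and at $\infty$ on sectors of angle less than $\pi/2$. So Cauchy's formula gives
\begin{equation}\label{heatpoisson}
e^{-t^2L}=\psi(t^2L)P_t=P_t\psi(t^2L),\qquad \|\psi(t^2L)\|_{2\to2}\le C .
\end{equation}
For real $\chi\in V$ one has
\begin{equation}\label{flux}
\int_\Omega(g-e^{-t^2L}g)\chi=\int_0^{t^2}\!\!\int_\Omega A\nabla e^{-sL}g\cdot\nabla\chi\ dx\,ds,
\end{equation}
and $\int_0^{t^2}\|\nabla e^{-sL}g\|_2\,ds\le Ct\|g\|_2$ by the energy identity. We also recall the Gaffney estimate $\|{\bf 1}_Ee^{-sL}{\bf 1}_F\|_{2\to2}\le Ce^{-c\,\mathrm{dist}(E,F)^2/s}$. It follows by differentiating $\|e^\phi e^{-sL}g\|_2^2$ for bounded Lipschitz $\phi$.

The iteration in the next lemma is due to Grigor'yan \cite{Gr}.

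\begin{lemma}\label{tails}
Let $g\in L^2(\Omega)$ vanish outside $B(x,R/2)$. Let $0<t\le R$ and $\beta\ge0$, and assume that $\|e^{-s^2L}g\|_2\le Ss^{-\beta}$ for $0<s\le t$. Then
\[
\|e^{-t^2L}g\|_{L^2(\Omega\setminus B(x,R))}+\frac1R\int_0^{t^2}\|\nabla e^{-sL}g\|_{L^2(\Omega\setminus B(x,2R))}\,ds\le C_\beta SR^{-\beta}e^{-cR^2/t^2}.
\]
\end{lemma}

Let $t_k=2^{-k}t$ and $R_k=\frac R2(1+2^{-k/2})$. Let $J_k$ be the $L^2$ norm of $e^{-t_k^2L}g$ outside $B(x,R_k)$. Split this function along $\partial B(x,R_k)$ and let it evolve until time $t_{k-1}^2$. Contractivity and the Gaffney estimate give
\[
J_{k-1}\le J_k+Ce^{-c2^kR^2/t^2}St_k^{-\beta}.
\]
Since $J_k\le\|e^{-t_k^2L}g-g\|_2\to0$, summing over $k\ge1$ bounds the first term.

Let $v=e^{-sL}g$, and let $\zeta$ be a cut-off equal to $0$ on $B(x,R)$ and to $1$ outside $B(x,2R)$. Differentiating $\|\zeta v\|_2^2$ and using $\zeta g=0$, we get
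\[
\int_0^{t^2}\|\zeta\nabla v\|_2^2\,ds\le CR^{-2}\int_0^{t^2}\|v\|^2_{L^2(\Omega\setminus B(x,R))}\,ds .
\]
The bound for the second term follows by the Cauchy--Schwarz inequality.\fin

\medskip
Assume now that $A$ is real and DBC holds. By the theorems of Nash and Aronson \cite{Ar}, the heat kernel $\widetilde K_t$ on $\RR^n$ has two-sided Gaussian bounds, is H\"older continuous at scale $\sqrt t$, and has integral $1$ in each variable. By domain monotonicity \cite[Chapter 4]{Ou}, $0\le K_t\le\widetilde K_t$, which gives (\ref{Gauss}). Properties (\ref{R1}) and (\ref{R2}) follow from $G_s=\int_0^\infty e^{-\tau}K_{s^2\tau}\,d\tau$ and the same formula for $\widetilde G_s$.

\begin{lemma}\label{Mazya}
Let $A$ be real, and assume that CDC holds for radii up to $t$. If $w\in\mathcal D(L^*)$ satisfies $|w|\le1$ and $|L^*w|\le t^{-2}$, then
\[
|w(y)-w(y')|\le C(|y-y'|/t)^\mu,\qquad y,y'\in\RR^n.
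\]
Here $C$ and $\mu>0$ depend only on $n$, ellipticity and the constant in CDC. By approximation, the same estimate holds for $h_t$.
\end{lemma}

We use the estimates of De Giorgi--Nash and Maz'ya \cite[Theorems 6.6 and 6.18]{HKM} in the following form. Under CDC, if $v\in W^{1,2}_0(\Omega)$ is bounded and solves $L^*v=0$ in $\Omega\cap B(y,R)$, then its oscillation on $B(y,\rho)$, $\rho<R$, is at most $C(\rho/R)^{\kappa'}\|v\|_\infty$, for some $\kappa'>0$.

We may assume $d=|y-y'|<t/4$. Let $R=\sqrt{dt}$, and let $w_0\in W_0^{1,2}(\Omega\cap B(y,R))$ solve $L^*w_0=L^*w$ in $\Omega\cap B(y,R)$. Then $|w_0|\le CR^2/t^2=Cd/t$ by \cite[Theorem 8.16]{GT}. It remains to apply the oscillation estimate to $v=w-w_0$.\fin

\end{document}
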